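\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\varphi}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{The Gel'fand problem for gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J47, 35B35, 35B45, 35B65}

\begin{abstract}
We prove H\"older estimates for stable solutions of the system $-\Delta u=\nabla W(u)$ in dimension $N\le9$, when $W$ is convex or has nonnegative second derivatives. The number of equations is arbitrary and no maximum principle is needed. For the associated eigenvalue problem in a smooth bounded domain, we show that extremal solutions have finite energy in every dimension and are classical up to the optimal dimension $9$.
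\end{abstract}

\maketitle

\section{Introduction}
It has been known since the work of D.D. Joseph and T.S. Lundgren \cite{jl} that the extremal solution of $-\Delta u=\lambda e^u$ in the unit ball of $\R^N$ is bounded exactly when $N\le9$. H. Brezis \cite{brezis} asked whether boundedness persists for general convex superlinear nonlinearities and general domains, and whether the extremal solution always has finite energy. Both questions were answered positively by X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra \cite{cfrs}; the survey \cite{cabre} describes the history and the later developments. In their proof, stability controls the radial derivative of the solution, and the remaining derivatives are recovered from the fact that the solution is superharmonic.

\noindent This paper deals with the same questions for the system
\begin{equation}\label{system}
-\Delta u=\nabla W(u)\qquad\text{in $\Omega\subset\R^N$},
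\end{equation}
where $u=(u_1,\dots,u_k)$, $k\ge1$, and $W\in C^2(\R^k)$. Solutions are assumed to belong to $C^2(\overline\Omega;\R^k)$. A solution is stable if
\begin{equation}\label{stability}
Q(\var):=\int_\Omega\left(|\nabla\var|^2-D^2W(u)\var\cdot\var\right)dx\ge0\qquad\text{for all $\var\in C^1_c(\Omega;\R^k)$.}
\end{equation}
For systems, stability alone gives no modulus of continuity. Indeed, take $N=k=3$ and $W(y)=-(1-|y|^2)^2/4\eps^2$, and minimize the energy in the unit ball with boundary values $x$. The minimizers are stable and bounded in $L^\infty\cap H^1$. As $\eps\to0$, they converge to $x/|x|$, which is the only minimizing harmonic map with these boundary values by a theorem of H. Brezis, J.-M. Coron and E.H. Lieb \cite{bcl}. In this example the Hessian of $W$ is very negative. We exclude this by asking that, for some $\Lambda\ge1$,
\begin{equation}\label{upper}
Q(\var)\le\Lambda\int_\Omega|\nabla\var|^2\;dx\qquad\text{for all $\var\in C^1_c(\Omega;\R^k)$.}
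\end{equation}
A stable solution automatically satisfies \eqref{upper} in each of the following cases.
\begin{itemize}
\item $W$ is convex. Then $\Lambda=1$.
\item All the entries of $D^2W(u)$ are nonnegative.\footnote{Apply \eqref{stability} to $(|\var_1|,\dots,|\var_k|)$.} Then $\Lambda=2$.
\item $D^2W\ge-K\,\mathrm{Id}$, $K\ge0$, and $\Omega$ is bounded. Then $\Lambda=1+K/\lambda_1(\Omega)$.
\end{itemize}
Whatever the value of $\Lambda$, the scalar threshold is restored.

\begin{theorem}\label{interior}
Let $1\le N\le9$ and let $u$ be a stable solution of \eqref{system} in $B_1$ which satisfies \eqref{upper}. Then,
$$
\|u\|_{C^\alpha(\overline{B_{1/2}})}+\|\nabla u\|_{L^2(B_{1/2})}\le C\|u\|_{L^1(B_1)},
$$
where $\alpha\in(0,1)$ depends only on $N,\Lambda$, and $C$ depends only on $N,k,\Lambda$.
\end{theorem}

\begin{remark}
The estimate is false for $N\ge10$, already when $k=1$ and $W$ is an exponential. By the above example, \eqref{upper} cannot be dropped when $N\ge3$ and $k\ge3$. Our contribution concerns $k\ge2$. For a single equation, see \cite{cfrs}, and the work of L.-H. Huang, Y. Zhou and W. Zou \cite{hzz} on sign-changing nonlinearities.
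\end{remark}

\begin{remark}
When $W$ is convex, no sign is imposed on $\nabla W$ or on the entries of $D^2W$. The system need not be cooperative and the components of $u$ need not be superharmonic. Examples are $W(y)=\sum_j\phi_j(\ell_j\cdot y)$, with convex $\phi_j$ and arbitrary vectors $\ell_j$, and $W(y)=\operatorname{tr}\phi(y)$ on symmetric matrices, with $\phi$ smooth and convex. The first family contains the Toda system, whose stable solutions were studied by K. Wang \cite{wang} using its exponential structure.
\end{remark}

A Liouville-type theorem follows by scaling.

\begin{corollary}\label{liouville}
Let $1\le N\le9$ and let $u$ be a stable solution of \eqref{system} in $\R^N$ which satisfies \eqref{upper}. If $\fint_{B_R}|u|\,dx=o(R^\alpha)$ as $R\to+\infty$, then $u$ is constant.
\end{corollary}

Our next result concerns the Dirichlet problem.

\begin{theorem}\label{boundary}
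Let $1\le N\le9$ and let $\Omega$ be a smooth bounded domain. Let $u$ be a stable solution of \eqref{system} which satisfies \eqref{upper} and vanishes on $\partial\Omega$. Then,
$$
\|u\|_{C^\alpha(\overline\Omega)}\le C\|\nabla u\|_{L^2(\Omega)},
$$
where $\alpha$ is as in Theorem \ref{interior} and $C$ depends only on $\Omega$ and $\Lambda$.
\end{theorem}

\begin{remark}
The constants do not depend on the number of equations. The right-hand side is under control if $D^2W(y)y\cdot y\ge\mu\nabla W(y)\cdot y-K$ for some $\mu>1$, as is the case for $W(y)=\sum_je^{\ell_j\cdot y}$. Indeed, $Q(u)\ge0$ then gives $(\mu-1)\int_\Omega|\nabla u|^2\,dx\le K|\Omega|$. We do not know whether $\|\nabla u\|_{L^2}$ can be replaced by $\|u\|_{L^1}$ for every convex $W$.
\end{remark}

We now come to extremal solutions. Fix $\sigma_1,\dots,\sigma_k>0$ and consider, for $t>0$, the nonnegative solutions of
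\begin{equation}\label{eigen}
\left\{
\begin{aligned}
-\Delta u_i&=t\sigma_i\,\partial_iW(u)&&\quad\text{in $\Omega$},\\
u_i&=0&&\quad\text{on $\partial\Omega$},
\end{aligned}
\right.\qquad i=1,\dots,k.
\end{equation}
We assume that for all $i,j$ and for $y\in[0,\infty)^k$,
\begin{equation}\label{hyp}
\partial_iW(0)>0,\qquad\partial_{ij}W(y)\ge0,\qquad\lim_{|y|\to\infty}\frac{|\nabla W(y)|}{|y|}=+\infty.
\end{equation}
There is a number $t^*\in(0,\infty)$ such that \eqref{eigen} has a minimal classical solution $u^t$ for $t<t^*$, and no classical solution for $t>t^*$ (see M. Montenegro \cite{montenegro} for $k=2$, and Section \ref{sec ext}). The extremal solution is the increasing limit $u^*$ of $u^t$ as $t\uparrow t^*$. Both questions of Brezis have a positive answer for \eqref{eigen}.

\begin{theorem}\label{extremal}
Let $\Omega$ be a smooth bounded domain of $\R^N$ and assume \eqref{hyp}.
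\begin{itemize}
\item For every $N\ge1$, $u^*\in H^1_0(\Omega;\R^k)$.
\item If $1\le N\le9$, then $u^*\in C^2(\overline\Omega;\R^k)$ and it solves \eqref{eigen} for $t=t^*$.
\end{itemize}
\end{theorem}

\begin{remark}
C. Cowan and M. Fazly \cite{cf} considered this problem for the system
\begin{equation}\label{G}
-\Delta u=\lambda f'(u)g(v),\qquad-\Delta v=\gamma f(u)g'(v),
\end{equation}
where $f,g$ are smooth, positive, increasing, convex and superlinear. For general $f$ and $g$, they obtained boundedness when $\Omega$ is convex and $N\le3$, and when $\Omega$ is a ball and $N\le9$. Radial solutions of larger systems are treated by M. Fazly \cite{fazly}. To our knowledge, the optimal range had not been reached for general nonlinearities without radial symmetry. If $f'(0),g'(0)>0$, then $W(u,v)=f(u)g(v)$ satisfies \eqref{hyp}. So, Theorem \ref{extremal} settles the problem for \eqref{G}, in all smooth domains and for all values of $\gamma/\lambda$. The dimension is optimal for every $k$: if $W(y)=e^{y_1+\dots+y_k}$ and $\sigma_i=1$, then \eqref{eigen} reduces to the equation studied in \cite{jl}.
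\end{remark}

One of our tools, Lemma \ref{root1}, goes back to the work of L. Dupaigne, M. Ghergu, O. Goubet and G. Warnault \cite{dggw} on the equation $\Delta^2u=e^u$. They regard stability as an inequality between operators, and extract its square root before choosing a test function. In this way $e^u\le\Delta^2$ becomes $e^{u/2}\le-\Delta$, which can be fed into an iteration. We take square roots twice. A matrix form of their inequality yields both \eqref{stability} and \eqref{upper} for minimal solutions. Then, the square root of the linearized operator turns stability into an estimate in $H^{-1}$. This second estimate takes the place of superharmonicity. Applied to the test function of \cite{cfrs}, it controls the tangential derivatives. Applied to the derivatives of $u$, it provides the compactness that is needed to bound the energy.

\medskip
\noindent{\bf Notation}. We set $F=\nabla W(u)$ and $B=D^2W(u)$. If $A$ is an $N\times N$ matrix, then $A\nabla\var:\nabla\psi=\sum_iA\nabla\var_i\cdot\nabla\psi_i$. The bilinear form associated to $Q$ is also denoted by $Q$. The symbol $\lesssim$ hides a constant with the same dependence as the one in the statement being proved. Balls are denoted by $B_r(y)$, or $B_r$ if $y=0$, and $B_1^+=B_1\cap\{x_N>0\}$.

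\section{Square roots of the stability inequality}
The first lemma concerns cooperative linear systems, which need not be symmetric.

\begin{lemma}\label{root1}
Let $b_{ij}\ge0$ be continuous in $\Omega$. Assume that there are positive functions $\phi_i\in C^2(\Omega)$ such that $-\Delta\phi_i\ge\sum_jb_{ij}\phi_j$ for $i=1,\dots,k$. Then,
$$
\sum_{i,j}\int_\Omega\sqrt{b_{ij}b_{ji}}\,|\var_i|\,|\var_j|\;dx\le\int_\Omega|\nabla\var|^2\;dx\qquad\text{for all $\var\in C^1_c(\Omega;\R^k)$.}
$$
\end{lemma}
\begin{proof}
Multiply the $i$-th inequality by $\var_i^2/\phi_i$ and integrate by parts. Since $\nabla\phi_i\cdot\nabla(\var_i^2/\phi_i)\le|\nabla\var_i|^2$, we get
$$
\sum_j\int_\Omega b_{ij}\frac{\phi_j}{\phi_i}\var_i^2\;dx\le\int_\Omega|\nabla\var_i|^2\;dx.
$$
Sum over $i$ and use
$b_{ij}\frac{\phi_j}{\phi_i}\var_i^2+b_{ji}\frac{\phi_i}{\phi_j}\var_j^2\ge2\sqrt{b_{ij}b_{ji}}\,|\var_i||\var_j|$.
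\end{proof}

For $k=2$, $b_{11}=b_{22}=0$, $b_{12}=1$, $b_{21}=e^u$ and $\var_1=\var_2$, this is the inequality of \cite{dggw}. That inequality was found independently by C. Cowan and N. Ghoussoub \cite{cg} and by L. Dupaigne, A. Farina and B. Sirakov \cite{dfs}. Matrix versions appear in \cite{cf} and \cite{fg}.

In view of the boundary estimates, we state the second lemma with variable coefficients. Let $D$ be a bounded open set, let $A$ be a continuous, symmetric, positive definite matrix field on $\overline D$, and set
\begin{equation}\label{QA}
Q(\var,\psi)=\int_D\left(A\nabla\var:\nabla\psi-B\var\cdot\psi\right)dx.
\end{equation}
Conditions \eqref{stability} and \eqref{upper} now read
\begin{equation}\label{twosided}
0\le Q(\var)\le\Lambda\int_DA\nabla\var:\nabla\var\;dx\qquad\text{for all $\var\in H^1_0(D;\R^k)$.}
\end{equation}

\begin{lemma}\label{root2}
Assume \eqref{twosided}. Then, for all $\var,\psi\in H^1_0(D;\R^k)$,
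$$
Q(\var,\psi)^2\le\Lambda\,Q(\var)\int_DA\nabla\psi:\nabla\psi\;dx.
$$
\end{lemma}
\begin{proof}
Endow $H^1_0$ with the scalar product $\langle\var,\psi\rangle=\int_DA\nabla\var:\nabla\psi\,dx$. Then $Q(\var,\psi)=\langle S\var,\psi\rangle$ for a self-adjoint operator $S$ such that $0\le S\le\Lambda$. Hence $Q(\var,\psi)=\langle S^{1/2}\var,S^{1/2}\psi\rangle$, where $\|S^{1/2}\var\|^2=Q(\var)$ and $\|S^{1/2}\|\le\Lambda^{1/2}$.
\end{proof}

In other words, $Q(\var)$ controls the $H^{-1}$ norm of the linearized operator applied to $\var$. In what follows, $\var$ will contain one derivative of $u$, and yet both $Q(\var)$ and $Q(\var,\psi)$ will involve only first derivatives of $u$.

\section{Decay of the energy}
The following proposition is the main step towards Theorems \ref{interior} and \ref{boundary}. Here, $D$ is either $B_1$ or $B_1^+$, and $D_\rho=D\cap B_\rho$.

\begin{proposition}\label{decay}
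Let $1\le N\le9$ and $\Lambda\ge1$. There exist $\eps,\alpha\in(0,1)$ and $C>0$, depending only on $N$ and $\Lambda$, with the following property. Let $A$ be symmetric with $\|A-\mathrm{Id}\|_{C^2(\overline D)}\le\eps$, and let $u\in C^2(\overline D;\R^k)$ solve
$$
-\dive(A\nabla u)=\nabla W(u)\qquad\text{in $D$.}
$$
If $D=B_1^+$, assume that $u=0$ on $\{x_N=0\}$. If \eqref{twosided} holds, then
\begin{equation}\label{morrey}
\int_{D_\rho}|\nabla u|^2\;dx\le C\rho^{N-2+2\alpha}\int_D|\nabla u|^2\;dx\qquad\text{for all $\rho\in(0,1]$.}
\end{equation}
\end{proposition}

\begin{proof}
Until Step 5, we assume that $3\le N\le9$. Write $r=|x|$ and $z=(x\cdot\nabla)u$, and set
$$
I=\int_{D_{1/2}}r^{2-N}|\nabla u|^2\;dx,\qquad Z=\int_{D_{1/2}}r^{-N}|z|^2\;dx,\qquad J=\int_{D\setminus D_{1/2}}|\nabla u|^2\;dx.
$$
These quantities are finite. Fix a smooth function $\chi$, equal to $1$ on $[0,1/2]$ and to $0$ near $1$, and let $\eta=r^{-(N-2)/2}\chi(r)$.

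\medskip
\noindent{\bf Step 1.} Let $\dot A=(x\cdot\nabla)A$ and $M=2A-\dot A$. With $Q$ defined by \eqref{QA},
\begin{equation}\label{jacobi}
Q(z,\var)=\int_DM\nabla u:\nabla\var\;dx\qquad\text{for all $\var\in W^{1,1}_0(D;\R^k)$.}
\end{equation}
Indeed, for $\tau\le1$ and $\var\in C_c^\infty(D;\R^k)$, the function $u_\tau(x)=u(\tau x)$ satisfies
$$
\int_DA(\tau x)\nabla u_\tau:\nabla\var\;dx=\tau^2\int_D\nabla W(u_\tau)\cdot\var\;dx.
$$
Differentiate at $\tau=1$ and use $\int_DF\cdot\var\,dx=\int_DA\nabla u:\nabla\var\,dx$. This gives \eqref{jacobi} for smooth $\var$. The general case follows by density, since $\nabla z$, $\nabla u$ and $Bz$ are bounded.

Note that $|M-2\,\mathrm{Id}|+|\dot M|\lesssim\eps$, where $\dot M=(x\cdot\nabla)M$. Note also that $z$ is Lipschitz, vanishes at the origin, and vanishes on $\{x_N=0\}$ if $D=B_1^+$. For any function $w$ with these three properties, $\eta w\in H^1_0(D)$ and $\eta^2w\in W^{1,1}_0(D)$. In the integrations by parts below, the flux through $\partial B_\rho$ is $O(\rho^2)$, so the origin does not contribute.

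\medskip
\noindent{\bf Step 2.} We claim that
\begin{equation}\label{radial}
Q(\eta z)+Z\lesssim\eps I+J.
\end{equation}
This is the computation of \cite{cfrs} (see \cite{erneta} for variable coefficients), except that we keep the term $Q(\eta z)$. Expanding the square and using \eqref{jacobi},
\begin{align*}
Q(\eta z)&=Q(z,\eta^2z)+\int_D|z|^2A\nabla\eta\cdot\nabla\eta\;dx\\
&=\int_D\eta^2M\nabla u:\nabla z\;dx+\int_Dz\cdot(M\nabla\eta^2\cdot\nabla)u\;dx+\int_D|z|^2A\nabla\eta\cdot\nabla\eta\;dx.
\end{align*}
Let $e=M\nabla u:\nabla u$. Since $\nabla z=\nabla u+(x\cdot\nabla)\nabla u$ and $M$ is symmetric,
$$
M\nabla u:\nabla z=e+\tfrac12\,x\cdot\nabla e-\tfrac12\dot M\nabla u:\nabla u.
$$
The field $x$ is tangent to $\{x_N=0\}$, so the first integral equals
$$
-\frac12\int_De\left((N-2)\eta^2+x\cdot\nabla\eta^2\right)dx-\frac12\int_D\eta^2\dot M\nabla u:\nabla u\;dx.
$$
The factor $(N-2)\eta^2+x\cdot\nabla\eta^2$ vanishes in $D_{1/2}$. Hence, the first integral is $O(\eps I+J)$. Up to errors of the same size, the second one is $-2(N-2)Z$ and the third one is $\frac{(N-2)^2}4Z$. Therefore,
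$$
Q(\eta z)+\frac{(N-2)(10-N)}4\,Z\lesssim\eps I+J.
$$
Since $Q(\eta z)\ge0$ and $3\le N\le9$, we obtain \eqref{radial}.

\medskip
\noindent{\bf Step 3.} If $\eps$ is small enough, then
\begin{equation}\label{hole}
I\lesssim J.
\end{equation}
Let $w=u$ if $D=B_1^+$. If $D=B_1$, let $w=u-\overline u(r)$, where $\overline u(r)$ is the mean of $u$ on $\partial B_r$. In both cases, $w$ has the three properties listed in Step 1. Moreover, on each $S_r=D\cap\partial B_r$,
\begin{equation}\label{sphere}
\begin{aligned}
\int_{S_r}\left(|\nabla w|^2+\frac{|w|^2}{r^2}\right)d\sigma&\lesssim\int_{S_r}|\nabla u|^2\;d\sigma,\\
\int_{S_r}\nabla u:\nabla w\;d\sigma&\ge\int_{S_r}\left(|\nabla u|^2-|\partial_ru|^2\right)d\sigma.
\end{aligned}
\end{equation}
This follows from Poincar\'e's inequality on the sphere or the hemisphere, and from the identity $\int_{S_r}\partial_ru\cdot\partial_rw\,d\sigma=\int_{S_r}|\partial_rw|^2\,d\sigma$.

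We estimate $Q(z,\eta^2w)$ in two ways. First, use \eqref{jacobi} and replace $M$ by $2\,\mathrm{Id}$. By \eqref{sphere},
$$
Q(z,\eta^2w)=2\int_D\eta^2\,\nabla u:\nabla w\;dx+2\int_D(\eta^2)'\,\partial_ru\cdot w\;dx+O\big(\eps(I+J)\big).
$$
Since $|\partial_ru|=|z|/r$, we deduce from \eqref{sphere} and the Cauchy--Schwarz inequality that
\begin{equation}\label{lower}
Q(z,\eta^2w)\ge2(I-Z)-C(Z+J)^{1/2}(I+J)^{1/2}-C\eps(I+J).
\end{equation}
Second, let $Y=A\nabla\eta$. The terms containing $B$ cancel in the following difference:
\begin{align*}
Q(\eta z,\eta w)-Q(z,\eta^2w)
&=\int_D\Big(\eta\,z\cdot(Y\cdot\nabla)w-\eta\,w\cdot(Y\cdot\nabla)z+(Y\cdot\nabla\eta)\,z\cdot w\Big)dx\\
&=\int_Dz\cdot\Big(2\eta\,(Y\cdot\nabla)w+\big(\dive(\eta Y)+Y\cdot\nabla\eta\big)w\Big)dx.
\end{align*}
We have $|\eta Y|\lesssim r^{1-N}$ and $|\dive(\eta Y)|+|Y\cdot\nabla\eta|\lesssim r^{-N}$. By \eqref{sphere}, the last integral is $O\big((Z+J)^{1/2}(I+J)^{1/2}\big)$. Finally, Lemma \ref{root2} and \eqref{sphere} give
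$$
|Q(\eta z,\eta w)|\lesssim Q(\eta z)^{1/2}\,\|\nabla(\eta w)\|_{L^2(D)}\lesssim Q(\eta z)^{1/2}(I+J)^{1/2}.
$$
Combining these two bounds with \eqref{lower}, and then using \eqref{radial},
\begin{align*}
I&\lesssim Z+\big(Q(\eta z)+Z+J\big)^{1/2}(I+J)^{1/2}+\eps(I+J)\\
&\lesssim(\eps I+J)^{1/2}(I+J)^{1/2}.
\end{align*}
By Young's inequality, $I\le\frac12I+C(\eps I+J)$. We fix $\eps$ so that $C\eps\le\frac14$, and \eqref{hole} follows.

\medskip
\noindent{\bf Step 4.} We conclude by the hole-filling argument of K.-O. Widman \cite{widman}. Let $\Phi(R)=\int_{D_R}r^{2-N}|\nabla u|^2\,dx$. For $R\le1$, the function $u(Rx)$ satisfies our assumptions with the matrix $A(Rx)$ and the potential $R^2W$. So, \eqref{hole} yields
$$
\Phi(R/2)\le C\big(\Phi(R)-\Phi(R/2)\big),\qquad\text{that is,}\qquad\Phi(R/2)\le\frac C{C+1}\,\Phi(R).
$$
Hence, there exists $\alpha\in(0,1)$ such that $\Phi(\rho)\lesssim\rho^{2\alpha}\Phi(1/2)\lesssim\rho^{2\alpha}J$ for $\rho\le1/2$. This implies \eqref{morrey}.

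\medskip
\noindent{\bf Step 5.} If $N\le2$, regard $u$ as a function of three variables, and complete $A$ with an identity block. By Fubini's theorem and since $\Lambda\ge1$, \eqref{twosided} still holds in the unit ball or half-ball of $\R^3$. The latter, dilated by a factor $\rho$, contains the product of $D_{\rho/2}$ and a ball of radius $\rho/2$ in $\R^{3-N}$. So, the three-dimensional estimate gives $\rho^{3-N}\int_{D_{\rho/2}}|\nabla u|^2\,dx\lesssim\rho^{1+2\alpha}\int_D|\nabla u|^2\,dx$, which is \eqref{morrey}.
\end{proof}

\section{The interior estimate and the Liouville theorem}
We shall use Morrey's theorem in the following form (see \cite[Theorem 7.19]{gt}). If $v\in H^1(B_R)$ and $\int_{B_\rho(y)}|\nabla v|^2\,dx\le K^2\rho^{N-2+2\alpha}$ for all balls $B_\rho(y)\subset B_R$, then $[v]_{C^\alpha(\overline{B_{R'}})}\le CK$ for $R'<R$, where $C$ depends only on $N$, $\alpha$ and $R'/R$.

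Let $u$ be as in Theorem \ref{interior}. Applying Proposition \ref{decay}, with $A=\mathrm{Id}$, in the balls $B_{1/8}(y)$, $y\in B_{5/8}$, we find
\begin{equation}\label{holder}
[u]_{C^\alpha(\overline{B_{1/2}})}\lesssim\|\nabla u\|_{L^2(B_{3/4})}.
\end{equation}
It remains to bound the energy. A second use of Lemma \ref{root2} shows that $\Delta u$ is almost a measure. This holds in any dimension.

\begin{lemma}\label{measure}
Let $N\ge1$ and let $u$ be a stable solution of \eqref{system} in $B_1$ which satisfies \eqref{upper}. Let $\beta\in(0,1)$ and let $h\in C^\beta(\R^N)$ be supported in $\overline{B_{1/2}}$. Then, for $i=1,\dots,k$,
$$
\left|\int_{B_1}F_i\,h\;dx\right|\le C\|h\|_{C^\beta}\|\nabla u\|_{L^2(B_1)},
$$
where $C$ depends only on $N,\Lambda,\beta$.
\end{lemma}
\begin{proof}
The function $\partial_lu$ is a weak solution of $-\Delta\partial_lu=B\,\partial_lu$. Testing with $\zeta^2\partial_lu$, we obtain
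\begin{equation}\label{translation}
Q(\zeta\,\partial_lu)=\int_{B_1}|\nabla\zeta|^2|\partial_lu|^2\;dx\qquad\text{for all $\zeta\in C^1_c(B_1)$.}
\end{equation}
Let $\zeta\in C^1_c(B_{3/4})$, let $\theta\in C^1_c(B_1)$ be equal to $1$ in $B_{3/4}$, and let $e_i$ be the $i$-th vector of the canonical basis of $\R^k$. Since $B\,\partial_lu=\partial_lF$,
$$
Q(\zeta\,\partial_lu,\theta e_i)=-\int_{B_1}\zeta\,\partial_lF_i\;dx=\int_{B_1}F_i\,\partial_l\zeta\;dx.
$$
By Lemma \ref{root2} and \eqref{translation}, it follows that for all $X\in C^1_c(B_{3/4};\R^N)$,
\begin{equation}\label{divX}
\left|\int_{B_1}F_i\dive X\;dx\right|\lesssim\|\nabla X\|_{L^\infty}\|\nabla u\|_{L^2(B_1)}.
\end{equation}
Now solve $\Delta\psi=h$ in $B_1$ with $\psi=0$ on $\partial B_1$. By Schauder's estimates, $\|\psi\|_{C^2}\lesssim\|h\|_{C^\beta}$. Take $X=\chi\nabla\psi$, where $\chi\in C_c^\infty(B_{3/4})$ equals $1$ in $B_{1/2}$. Then $h=\dive X-\nabla\chi\cdot\nabla\psi$. The first term is handled by \eqref{divX}. For the second one, the equation gives
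$$
\left|\int_{B_1}F_i\,\nabla\chi\cdot\nabla\psi\;dx\right|=\left|\int_{B_1}\nabla u_i\cdot\nabla(\nabla\chi\cdot\nabla\psi)\;dx\right|\lesssim\|\psi\|_{C^2}\|\nabla u\|_{L^2(B_1)}.\qedhere
$$
\end{proof}

We also need the absorption lemma of L. Simon \cite{simon}, whose short proof we recall.

\begin{lemma}\label{absorb}
There exists $\delta=\delta(N)>0$ with the following property. Assume that $u\in C^1(\overline{B_1};\R^k)$ satisfies, for some $K$ and all balls $B_r(y)\subset B_1$,
\begin{equation}\label{small}
\int_{B_{r/4}(y)}|\nabla u|^2\;dx\le\delta\int_{B_r(y)}|\nabla u|^2\;dx+Kr^{-N-2}\|u\|_{L^1(B_r(y))}^2.
\end{equation}
Then, $\int_{B_{3/4}}|\nabla u|^2\,dx\le C(N)K\|u\|^2_{L^1(B_1)}$.
\end{lemma}
\begin{proof}
Let $m$ be the supremum of $r^{N+2}\int_{B_{r/2}(y)}|\nabla u|^2\,dx$ over all balls $B_r(y)\subset B_1$. It is finite. Cover $B_{r/2}(y)$ by at most $C(N)$ balls $B_{r/16}(y_j)$ with $y_j\in B_{r/2}(y)$, and apply \eqref{small} in each $B_{r/4}(y_j)$. Since $B_{r/2}(y_j)\subset B_1$, we obtain $m\le C(N)\big(\delta m+K\|u\|_{L^1(B_1)}^2\big)$. Choose $\delta=1/(2C(N))$, and cover $B_{3/4}$ by balls of radius $1/8$.
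\end{proof}

\noindent{\bf Proof of Theorem \ref{interior}.} Take $\theta\in C^\infty_c(B_{1/2})$ equal to $1$ in $B_{1/4}$, and multiply \eqref{system} by $\theta^2u$. By Lemma \ref{measure} with $\beta=\alpha/2$ and $h=\theta^2u_i$,
\begin{align*}
\int_{B_{1/4}}|\nabla u|^2\;dx&\le\int_{B_1}\theta^2u\cdot F\;dx-2\int_{B_1}\theta\,u\cdot(\nabla\theta\cdot\nabla)u\;dx\\
&\lesssim\|u\|_{C^{\alpha/2}(\overline{B_{1/2}})}\|\nabla u\|_{L^2(B_1)}.
\end{align*}
For every $\kappa>0$, the interpolation inequality in H\"older spaces and \eqref{holder} give
$$
\|u\|_{C^{\alpha/2}(\overline{B_{1/2}})}\le\kappa\|\nabla u\|_{L^2(B_1)}+C_\kappa\|u\|_{L^1(B_1)}.
$$
Choosing $\kappa$ small, we obtain \eqref{small} for the unit ball. Our assumptions pass to smaller balls and are invariant under scaling, so \eqref{small} holds for all $B_r(y)\subset B_1$. By Lemma \ref{absorb}, $\|\nabla u\|_{L^2(B_{3/4})}\lesssim\|u\|_{L^1(B_1)}$. Together with \eqref{holder}, this proves the theorem.\hfill\qed

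\medskip
\noindent{\bf Proof of Corollary \ref{liouville}.} Theorem \ref{interior}, applied to $u(Rx)$, shows that
$$
[u]_{C^\alpha(B_{R/2})}\lesssim R^{-\alpha}\fint_{B_R}|u|\;dx.
$$
Let $R\to+\infty$.\hfill\qed

\section{Regularity up to the boundary in dimension $1\le N\le9$}
Let $u$ be as in Theorem \ref{boundary}, and set $E=\int_\Omega|\nabla u|^2\,dx$. Extend $u$ by zero outside $\Omega$.

Fix $x_0\in\partial\Omega$. After a rigid motion, $x_0=0$ and $\Omega$ is given near $0$ by $x_N>\gamma(x')$, where $\gamma(0)=0$ and $\nabla\gamma(0)=0$. The map $\Psi(x)=(x',x_N-\gamma(x'))$ flattens the boundary and has Jacobian $1$. Hence, $\tilde u=u\circ\Psi^{-1}$ solves $-\dive(A\nabla\tilde u)=\nabla W(\tilde u)$ in a half-ball, where $A=(D\Psi\,D\Psi^T)\circ\Psi^{-1}$. Conditions \eqref{stability} and \eqref{upper} become \eqref{twosided}. Since $A$ is smooth and $A(0)=\mathrm{Id}$, there exists $r_0>0$, independent of $x_0$, such that $\tilde u(r_0\,\cdot)$ satisfies the assumptions of Proposition \ref{decay} in $B_1^+$. Going back to the original variables,
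\begin{equation}\label{atboundary}
\int_{B_\rho(x_0)}|\nabla u|^2\;dx\lesssim\rho^{N-2+2\alpha}E\qquad\text{for all $x_0\in\partial\Omega$ and $0<\rho\le R$,}
\end{equation}
where $R$ is any fixed number.

Now let $y\in\R^N$ and let $d=|y-x_0|$ be its distance to $\partial\Omega$. If $\rho\ge d$, then $B_\rho(y)\subset B_{2\rho}(x_0)$ and \eqref{atboundary} applies. If $\rho<d$ and $y\notin\Omega$, then $u=0$ in $B_\rho(y)$. If $\rho<d$ and $y\in\Omega$, we use Proposition \ref{decay} in $B_d(y)$, followed by \eqref{atboundary} in $B_{2d}(x_0)$:
$$
\int_{B_\rho(y)}|\nabla u|^2\;dx\lesssim\left(\frac\rho d\right)^{N-2+2\alpha}\int_{B_d(y)}|\nabla u|^2\;dx\lesssim\rho^{N-2+2\alpha}E.
$$
By Morrey's theorem, applied in a large ball, $[u]_{C^\alpha(\overline\Omega)}\lesssim E^{1/2}$. Since $u$ vanishes on $\partial\Omega$, Theorem \ref{boundary} follows.\hfill\qed

\section{The energy estimate in arbitrary dimension}
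When $\nabla W$ is order preserving, the energy can be bounded up to the boundary and with no restriction on $N$.

\begin{proposition}\label{energy}
Let $N\ge1$ and let $\Omega$ be a smooth bounded domain. Assume that $\partial_iW(0)\ge0$ and $\partial_{ij}W\ge0$ in $[0,\infty)^k$ for all $i,j$. Let $u$ be a stable solution of \eqref{system} with nonnegative components, which vanishes on $\partial\Omega$. Then,
$$
\|\nabla u\|_{L^2(\Omega)}\le C\|u\|_{L^1(\Omega)},
$$
where $C$ depends only on $\Omega$ and $k$.
\end{proposition}

\begin{proof}
Note that $F_i\ge0$, so each $u_i$ is superharmonic.

\medskip
\noindent{\bf Step 1.} For every ball $B_\rho(x)\subset\Omega$,
\begin{equation}\label{intenergy}
\fint_{B_{\rho/2}(x)}|\nabla u|^2\;dy\lesssim\rho^{-2}\left(\fint_{B_\rho(x)}|u|\;dy\right)^2.
\end{equation}
We adapt the scalar argument of \cite{cfrs}. It relies on the inequality of P. Sternberg and K. Zumbrun \cite{sz}, which was extended to systems by M. Fazly and N. Ghoussoub \cite{fg}. By scaling, we may assume that the ball is $B_1$. Let $E_1=\int_{B_1}|\nabla u|^2\,dx$, and take $\theta\in C^1_c(B_1)$ with $0\le\theta\le1$ and $\theta=1$ in $B_{1/4}$. Set
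$$
\var_i=\theta|\nabla u_i|,\qquad\mathcal A_i=\left(|D^2u_i|^2-\big|\nabla|\nabla u_i|\big|^2\right)^{1/2}.
$$
Expanding both sides, we find
$$
\sum_lQ(\theta\,\partial_lu)-Q(\var)=\int_{B_1}\theta^2\Big(\sum_i\mathcal A_i^2+\sum_{i,j}B_{ij}\big(|\nabla u_i||\nabla u_j|-\nabla u_i\cdot\nabla u_j\big)\Big)dx.
$$
By stability, \eqref{translation}, and the sign of $B_{ij}$, we deduce that $\int_{B_1}\theta^2\mathcal A_i^2\,dx\lesssim E_1$.

Fix $i$ and let $Y=|\nabla u_i|\nabla u_i$, which is a $C^1$ vector field. Where $\nabla u_i\ne0$, set $\nu=\nabla u_i/|\nabla u_i|$ and $T=\Delta u_i-D^2u_i\,\nu\cdot\nu$. Then $|T|\le\sqrt N\mathcal A_i$, and
$$
\dive Y=|\nabla u_i|\,(2\Delta u_i-T)\le\sqrt N\,|\nabla u_i|\,\mathcal A_i.
$$
Where $\nabla u_i=0$, we have $\dive Y=0$. Hence, $\int\theta^2(\dive Y)_+\,dx\lesssim E_1$. An integration by parts gives $|\int\theta^2\dive Y\,dx|\lesssim E_1$, and so $\int\theta^2|\dive Y|\,dx\lesssim E_1$. Therefore, for every bounded $h\in C^1(\R)$,
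$$
\int_{B_1}\theta^2h'(u_i)|\nabla u_i|^3\;dx=-\int_{B_1}h(u_i)\dive(\theta^2Y)\;dx\lesssim\|h\|_{L^\infty}E_1.
$$
Let $q=2+2/N$ and $m=\|u_i\|_{L^q(B_1)}$, which we may assume to be positive. Choose $h(0)=0$ and $h'(s)=m^{-1}(1+|s|/m)^{-q/2}$, so that $|h|\le N$. By H\"older's inequality,
$$
\int_{B_1}\theta^2|\nabla u_i|^2\;dx\lesssim E_1^{2/3}\left(\int_{B_1}h'(u_i)^{-2}\;dx\right)^{1/3}\lesssim E_1^{2/3}m^{2/3}.
$$
The embedding of $H^1(B_1)$ in $L^q(B_1)$ is compact. So, $m\le\kappa E_1^{1/2}+C_\kappa\|u\|_{L^1(B_1)}$ for every $\kappa>0$. Summing over $i$ and choosing $\kappa$ small, we obtain \eqref{small} for $B_1$, hence for all smaller balls by scaling. Lemma \ref{absorb} yields \eqref{intenergy}.

\medskip
\noindent{\bf Step 2.} Let $E=\int_\Omega|\nabla u|^2\,dx$, and let $\nu$ now denote the outer normal to $\partial\Omega$. Then,
\begin{equation}\label{normal}
\int_{\partial\Omega}|\partial_\nu u|^2\;d\sigma\lesssim E.
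\end{equation}
To see this, solve $\Delta\psi=1$ in $\Omega$ with $\psi=0$ on $\partial\Omega$. By Hopf's lemma, $\partial_\nu\psi\ge c>0$. Multiplying \eqref{system} by $(\nabla\psi\cdot\nabla)u$, we obtain the Pohozaev identity
$$
\frac12\int_{\partial\Omega}|\partial_\nu u|^2\,\partial_\nu\psi\;d\sigma=\int_\Omega\Big(D^2\psi\,\nabla u:\nabla u-\frac12|\nabla u|^2+W(u)-W(0)\Big)dx.
$$
Since $\nabla W$ is order preserving, $W(u)-W(0)=\int_0^1u\cdot\nabla W(su)\,ds\le u\cdot F$. As $\int_\Omega u\cdot F\,dx=E$, \eqref{normal} follows.

\medskip
\noindent{\bf Step 3.} Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. For all small $s>0$,
\begin{equation}\label{strip}
\int_{\{d<s\}}|\nabla u|^2\;dx\lesssim sE.
\end{equation}
Take $x\in\Omega$ with $\rho:=d(x)<2s$, and let $\pi(x)$ be its projection on $\partial\Omega$. Let $m_i$ be the mean of $u_i$ on $B_{\rho/2}(x)$. If $|y-x|\le\rho/4$, then $B_{\rho/2}(x)\subset B_{3\rho/4}(y)\subset\Omega$. So, $u_i(y)\ge(2/3)^Nm_i$ by the mean value inequality. Compare $u_i$ with the radial harmonic function in $B_\rho(x)\setminus B_{\rho/4}(x)$ which equals $(2/3)^Nm_i$ on the inner sphere and $0$ on the outer one. Both functions vanish at $\pi(x)$, and so $m_i\lesssim\rho\,|\partial_\nu u_i(\pi(x))|$. By \eqref{intenergy}, applied in $B_{\rho/2}(x)$,
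$$
\fint_{B_{d(x)/4}(x)}|\nabla u|^2\;dy\lesssim|\partial_\nu u(\pi(x))|^2.
$$
Integrate this inequality over $\{d<2s\}$. By \eqref{normal}, the right-hand side contributes at most $CsE$. If $d(y)<s$ and $|x-y|<d(y)/5$, then $y\in B_{d(x)/4}(x)$ and $\frac45d(y)\le d(x)\le\frac65d(y)$. By Fubini's theorem, the left-hand side is thus at least $c\int_{\{d<s\}}|\nabla u|^2\,dy$. This proves \eqref{strip}.

Finally, fix $s$ so small that \eqref{strip} gives $E\le2\int_{\{d\ge s\}}|\nabla u|^2\,dx$. Cover $\{d\ge s\}$ by finitely many balls of radius $s/2$ centered in this set, and apply \eqref{intenergy}.
\end{proof}

\section{Regularity of the extremal solution}\label{sec ext}
We can now establish Theorem \ref{extremal}. Let $\zeta$ solve $-\Delta\zeta=1$ in $\Omega$ with $\zeta=0$ on $\partial\Omega$, and let $\phi>0$ be the first Dirichlet eigenfunction of $\Omega$.

\medskip
\noindent{\bf Step 1.} We recall the construction of $u^t$ and bound it in $L^1$. By \eqref{hyp}, $\nabla W$ has positive components and is order preserving in $[0,\infty)^k$. So, if \eqref{eigen} has a nonnegative classical supersolution, the monotone iteration starting from $0$ converges to a solution $u^t$, which lies below every such supersolution. For small $t$, $(\zeta,\dots,\zeta)$ is a supersolution. A solution for one value of $t$ is a supersolution for all smaller values. Hence, the supremum $t^*$ of the admissible values of $t$ is positive, and $u^t$ is defined and nondecreasing in $t$ for $0<t<t^*$.

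Let $g(y)=\sum_i\sigma_i\partial_iW(y)$. Summing the equations and testing with $\phi$,
$$
\lambda_1(\Omega)\int_\Omega\sum_iu^t_i\,\phi\;dx=t\int_\Omega g(u^t)\,\phi\;dx.
$$
The function $g$ is positive and superlinear in $[0,\infty)^k$. It follows first that $t^*<\infty$, and then that $\int_\Omega g(u^t)\phi\,dx$ is bounded for $t^*/2\le t<t^*$. Since $\zeta\le C\phi$,
\begin{equation}\label{L1}
\int_\Omega\sum_iu_i^t\;dx=t\int_\Omega g(u^t)\,\zeta\;dx\le C\qquad\text{for $t^*/2\le t<t^*$.}
\end{equation}

\medskip
\noindent{\bf Step 2.} Fix $t<t^*$. We claim that for all $\var\in C^1_c(\Omega;\R^k)$,
\begin{equation}\label{geom}
\sum_{i,j}\int_\Omega t\sqrt{\sigma_i\sigma_j}\,\partial_{ij}W(u^t)\,|\var_i|\,|\var_j|\;dx\le\int_\Omega|\nabla\var|^2\;dx.
\end{equation}
For $0<s<t$, the difference $w=u^t-u^s$ satisfies
$$
-\Delta w_i>\sum_jb_{ij}w_j\ge0,\qquad\text{where}\quad b_{ij}=t\sigma_i\int_0^1\partial_{ij}W(u^s+\tau w)\;d\tau.
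$$
So, each $w_i$ is positive in $\Omega$ and Lemma \ref{root1} applies. As $s\uparrow t$, elliptic estimates show that $u^s$ converges uniformly to a nonnegative solution of \eqref{eigen} lying below $u^t$. By minimality, this limit is $u^t$. Hence $\sqrt{b_{ij}b_{ji}}\to t\sqrt{\sigma_i\sigma_j}\,\partial_{ij}W(u^t)$ uniformly, and \eqref{geom} follows.

\medskip
\noindent{\bf Step 3.} Let $t^*/2\le t<t^*$, and set
$$
v_i=\frac{u^t_i}{\sqrt{t\sigma_i}},\qquad\widetilde W(y)=W\big(\sqrt{t\sigma_1}\,y_1,\dots,\sqrt{t\sigma_k}\,y_k\big).
$$
Then $-\Delta v=\nabla\widetilde W(v)$, and the entries of $D^2\widetilde W(v)$ are the coefficients appearing in \eqref{geom}. So, $v$ is stable and satisfies \eqref{upper} with $\Lambda=2$. By Proposition \ref{energy} and \eqref{L1}, $u^t$ is bounded in $H^1_0(\Omega;\R^k)$ as $t\uparrow t^*$. Hence, $u^*\in H^1_0(\Omega;\R^k)$.

If $N\le9$, Theorem \ref{boundary} shows in addition that $u^t$ is bounded in $C^\alpha(\overline\Omega)$. By Schauder's estimates, it is bounded in $C^{2,\alpha}(\overline\Omega)$. Letting $t\uparrow t^*$, we conclude that $u^*$ is a classical solution of \eqref{eigen} for $t=t^*$.\hfill\qed

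\end{document}
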